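\documentclass[aip,jmp,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\pd}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dv}{d_{\mathrm v}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Integrable classes of second order parabolic equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All second order parabolic equations in two independent variables that admit a higher symmetry are classified under contact transformations. The equations are not assumed to be evolutionary, quasilinear or autonomous. Those of Goursat type are always symmetry integrable. The others form ten nonequivalent classes: four integrable classes of evolution equations, four integrable classes that cannot be put in evolution form, and two single equations that have higher symmetries without being integrable. One symmetry of order at least three implies integrability, and this bound is sharp. Recursion operators are given for the non-evolutionary integrable classes.
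\end{abstract}

\maketitle

\section{Introduction}

A differential equation is called symmetry integrable when it has generalized symmetries of arbitrarily high order. This property can be decided for whole families of evolution equations at once. A symmetry of high order forces a sequence of canonical conservation laws, and these restrict the equation severely \cite{MSS,HS}.

For second order evolution equations the outcome is known. Svinolupov \cite{Svi} classified them under contact transformations, and Svinolupov and Sokolov \cite{SS90} extended the classification to weakly nonlocal symmetries. The resulting list is reviewed in Ref.~\onlinecite{HS}. Ndogmo \cite{Ndo} studied the family $u_t=\Phi(u)u_{xx}+\Psi(u,u_x)$ and reduced its integrable members, by point transformations, to
\begin{equation}\label{e:four}
u_t=u_{xx},\qquad u_t=u_{xx}+uu_x,\qquad u_t=u^2u_{xx},\qquad u_t=u^2(1+u_{xx}).
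\end{equation}
He also gave recursion operators for the last two equations.

All this work presupposes a time variable, and a parabolic equation need not have one. For example, we shall see that
\begin{equation}\label{e:example}
w_{xx}+2ww_{xu}+w^2w_{uu}=0,\qquad w=w(x,u),
\end{equation}
is symmetry integrable but is not contact equivalent to any evolution equation. The conservation laws and the contact geometry of general parabolic equations have been studied \cite{BG,McM,CV}. We know of no classification of those with higher symmetries.

In this paper we classify the higher-symmetry cases of the general equation
\begin{equation}\label{e:main}
u_{xx}=E(x,z,u,u_x,u_z,u_{xz},u_{zz}),\qquad E_{u_{xz}}=2\nu,\quad E_{u_{zz}}=-\nu^2 .
\end{equation}
Here $\nu$ is an arbitrary function of the arguments of $E$, so the two conditions only say that the symbol has rank one. Every second order parabolic equation in the plane takes this form locally after a linear change of the independent variables. The result is Theorem~\ref{t:main}. Its four evolutionary classes are essentially the known ones, represented by \eqref{e:four}. What is new is the non-evolutionary part of the list, its completeness among all equations \eqref{e:main}, and the sharp order from which one symmetry implies integrability. The proof does not use the earlier classifications.

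Several ideas are borrowed. Comparing the leading coefficients of a linearized symmetry is the method of Shabat and his school \cite{MSS}. For the division into Goursat and dispersive types, and for the geometry of conservation laws of parabolic equations, we follow Bryant and Griffiths \cite{BG}. The way a symmetry is extended to potentials is that of Khor'kova \cite{Kho}. Quotients of evolution equations by symmetry groups were developed by Svinolupov and Sokolov \cite{SS92}. The substitutions we use for them are of Cole--Hopf and von Mises type \cite{PZ}. A quotient of Burgers equation by a group that moves time is computed in Ref.~\onlinecite{Sch}. The step that takes us beyond evolution equations is the construction of the time variable from the symmetry itself, as the potential of a conservation law.

\section{Symmetry integrability}

All objects are real analytic and all statements are local. We work with germs at a point, and we move this point finitely many times so that certain nonzero functions do not vanish there. The word \emph{generic} refers to this convention.

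Let $\E^k$ be the manifold of $k$-jets of solutions of \eqref{e:main}, let $\E^\infty$ be the infinite prolongation, and let $\K$ be its ring of functions. The combinations of $D_x,D_z$ with function coefficients are the \emph{total fields}. The 1-forms that annihilate them form the module $\Omega$ of \emph{contact forms}. Vector fields act on forms by Lie derivative. On $\Omega$, the action of total fields is linear over functions in the field. We write $\dv f$ for the contact part of $df$.

Put $\theta=du-u_xdx-u_zdz$ and $X=D_x-\nu D_z$. The linearization of \eqref{e:main} reads
\begin{equation}\label{e:lin}
X^2\theta=E_u\theta+E_{u_x}X\theta+\kappa D_z\theta,\qquad \kappa=E_{u_z}+\nu E_{u_x}-X\nu .
\end{equation}
The equation is of \emph{Goursat type} if $\kappa\equiv0$, and \emph{dispersive} otherwise.

\begin{defn}
A \emph{symmetry} is a function $G\in\K$ that satisfies \eqref{e:lin} in place of $\theta$. Its \emph{order} is the least $k$ such that $G$ is a function on $\E^k$. It is a \emph{higher} symmetry if its order is at least two, that is, if it is not a contact symmetry. The equation is \emph{symmetry integrable} if it has symmetries of arbitrarily high order.
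\end{defn}

Suppose that $\kappa\ne0$, and put $T=\kappa D_z$ and $\theta_j=X^j\theta$. Then
\begin{equation}\label{e:disp}
T\theta=A\theta,\qquad A=X^2+pX+q,\qquad [T,X]=aX+bT,
\end{equation}
for some functions $p,q,a,b$. Let $O(k)$ denote any combination of $\theta_0,\dots,\theta_k$. By induction,
\begin{equation}\label{e:Tj}
T\theta_j=X^jA\theta+
\begin{cases} jb\,\theta_{j+1}+O(j)&\text{in general},\\ ja\,\theta_j+O(j-1)&\text{if } b=0.\end{cases}
\end{equation}
Hence the $2k+1$ independent forms $D_x^iD_z^j\theta$ with $i\le1$ and $i+j\le k$ are $O(2k)$. It follows that the $\theta_j$ form a basis of $\Omega$.

A symmetry $G$ has an evolutionary field $Z$, and $Z\theta=\dv G=R\theta$ for a differential operator $R$ in $X$. We call the order $N$ of $R$ the \emph{weight} of $G$. The order of $G$ is then $\lceil N/2\rceil$. Thus higher symmetries are those with $N\ge3$, and order at least three means $N\ge5$. For an evolution equation, the weight is the order in the space variable.

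\begin{defn}
Let $\M=\E^\infty\times\R^m$ carry an involutive rank two distribution of total fields lifting that of $\E^\infty$. We call $\M$ a \emph{dispersive system} if it has a contact form $\theta$, called a \emph{generator}, and a basis $X,T$ of total fields such that \eqref{e:disp} holds and the $X^j\theta$ form a basis of its contact forms.
\end{defn}

Dispersive systems have two elementary properties.

\smallskip
(P1) The highest index in an expansion in the $\theta_j$ shows that $X$ is injective on $\Omega$ and on $\Lambda^2\Omega$. Hence a function killed by $X$ and $T$ is constant. Moreover, if $Xt=0$ and $Tt=1$, every $f$ with $Xf=0$ is a function of $t$. Indeed, $\alpha=df-(Tf)dt$ is a contact form. Its derivative $X\alpha=-(XTf)dt$ is also a contact form, so $X\alpha=0$ and $\alpha=0$.

(P2) By \eqref{e:Tj}, a total field not proportional to $X$ raises the highest index by exactly two. So $X$ and $\theta$ are unique up to factors. An isomorphism between two prolonged dispersive equations therefore preserves the Pfaffian equation $\theta=0$, and with it the Cartan system $\langle dx,dz,du,du_x,du_z\rangle$ of that equation. It is thus a prolonged contact transformation. Comparing highest indices also shows that an equation covered by a dispersive system is itself dispersive, with the same direction $X$.
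\smallskip

A \emph{conservation law} is a 1-form $\omega$, taken modulo $\Omega$, with $d\omega(X,T)=0$. A \emph{potential} of $\omega$ is a function $w$ with $Xw=\omega(X)$ and $Tw=\omega(T)$. We call $\omega$ \emph{exact} if it has a potential.

\begin{lem}\label{l:pot}
Let $\omega$ be a conservation law of a dispersive system $\M$. Either $\omega$ is exact, or the system $\M\times\R$ obtained by adjoining a potential $w$ as a new coordinate is dispersive.
\end{lem}

\begin{proof}
The form $X\lrcorner\,d\omega$ is a contact form. Integration by parts writes every contact form as $X\alpha$, with $\alpha\in\Omega$, plus a multiple of $\theta$. After changing $\omega$ by a contact form we may therefore assume $X\lrcorner\,d\omega=-\gamma\theta$.

Put $\hat\theta=dw-\omega$. Then $X\hat\theta=\gamma\theta$, and $T\hat\theta=-T\lrcorner\,d\omega=B\theta$ for an operator $B$. Applying $[T,X]=aX+bT$ to $\hat\theta$ gives
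\[
(X+b)B=\gamma A+T\gamma-a\gamma .
\]
If $\gamma\ne0$, then $B=\gamma X+\cdots$ has order one and $T\hat\theta=B\gamma^{-1}X\hat\theta$, so $\hat\theta$ is a generator. If $\gamma\equiv0$, then $B=0$. Thus $d\omega\in\Lambda^2\Omega$, and its Lie derivative along $X$ vanishes. By (P1), $d\omega=0$, and $\omega$ is exact.
\end{proof}

\begin{defn}
A \emph{tower} over $\E$ is a dispersive system $\M=\E^\infty\times\R^m$ with an $m$-dimensional nilpotent Lie algebra $\g$ of pointwise independent vertical fields that commute with the lifted total fields of $\E$. A function on $\M$ is \emph{tame} if all sufficiently long products of elements of $\g$ kill it.
\end{defn}

For a tower we have $\E^\infty=\M/\g$. By (P1), $\g$ consists of all vertical fields that commute with the lifted total fields. The tame functions form a ring containing $\K$.

\begin{lem}\label{l:tame}
Let $\omega$ be a conservation law on a tower, and suppose that $\omega(X)$ and $\omega(T)$ are tame, where $X,T$ are lifted from $\E$. Then $\omega$ has a tame potential on a larger tower, on which all previously tame functions remain tame.
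\end{lem}

\begin{proof}
Modulo exact laws, $\omega$ generates a finite-dimensional $\g$-module $W$ on which long products vanish. If $W\ne0$, choose a nonzero class $[\omega']\in W$ killed by $\g$, and adjoin its potential $w$ by Lemma~\ref{l:pot}.

For each $P\in\g$, the law $P\omega'$ has a potential $f_P$, and $P+f_P\pd_w$ commutes with $X$ and $T$. By (P1), these fields and $\pd_w$ span a central extension of $\g$. We thus obtain a larger tower, on which $\dim W$ is smaller.

After finitely many steps, $\omega$ has a potential. Long products of elements of $\g$ send this potential to functions killed by $X$ and $T$, which are constants. So it is tame.
\end{proof}

\begin{lem}\label{l:linear}
Let a dispersive system have functions $t,y$ such that $T,X$ are dual to $dt,dy$. Suppose that it has a generator $\phi$ with $T\phi=X^2\phi+V\phi$, and that $TV$ lies in the image of $X$. Then $V=V(t,y)$, and the system is the prolongation of
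\begin{equation}\label{e:L}
\psi_t=\psi_{yy}+V(t,y)\psi,\qquad\text{with }\phi=\dv\psi .
\end{equation}
\end{lem}

\begin{proof}
Here $X$, $T$ and the vertical differential $\dv$, taken relative to $t,y$, commute. With $\phi_j=X^j\phi$ we have
\begin{equation}\label{e:top}
(T-X^2-V)(c\,\phi_i\otimes\phi_j)=-2c\,\phi_{i+1}\otimes\phi_{j+1}+\text{terms of index sum}\le i+j+1 .
\end{equation}
Now $(T-X^2-V)\dv\phi=\dv V\wedge\phi$, and every term on the right contains $\phi_0$. Applying \eqref{e:top} to the terms of $\dv\phi$ with the largest index sum gives $\dv\phi=0$.

Hence $\phi=\dv\psi$ for some function $\psi$, and $t$, $y$ and the $\psi_j=X^j\psi$ are coordinates. The function $f=T\psi-\psi_2$ satisfies $\dv f=V\phi$. So $f=f(t,y,\psi)$ and $V=f_\psi$.

The Euler operator kills $TV=V_t+V_\psi(\psi_2+f)$. In the resulting identity, the coefficient of $\psi_2$ gives $V_{\psi\psi}=0$. What remains is $V_{\psi t}+V_{\psi yy}+VV_\psi=0$, and its $\psi$-derivative is $V_\psi^2=0$. Thus $f=V(t,y)\psi+f_0(t,y)$. Subtracting a particular solution from $\psi$ removes $f_0$.
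\end{proof}

\section{Classification of symmetry integrable equations}

We treat the two types of equation separately.

\subsection*{Case 1: $\kappa\equiv0$}

It is classical that these equations are solved by ordinary differential equations along their characteristics (see Ref.~\onlinecite{BG}). The same holds for their symmetries.

\begin{prop}\label{p:goursat}
An equation of Goursat type has symmetries of every order greater than two.
\end{prop}

\begin{proof}
Put $\alpha_j=D_z^j\theta$, and let $W_k$ be spanned by $\alpha_j$ and $X\alpha_j$ for $j\le k$. Since $[X,D_z]=(D_z\nu)D_z$, we have $D_zW_k\subset W_{k+1}$. By \eqref{e:lin}, $XW_0\subset W_0$. The identity $X^2\alpha_{k+1}=D_zX^2\alpha_k+[X^2,D_z]\alpha_k$ then gives $XW_k\subset W_k$ for all $k$, by induction.

Let $k\ge2$ and $c_k=XD_z^ku$, a function of order $k+1$. The module spanned by $dx$, $dz$ and $W_k$ is also spanned by the differentials of $c_k$ and of the coordinates on $\E^k$. It is $X$-invariant, because $X\,dx=0$ and $X\,dz=-d\nu$. So $X$ is a vector field on the finite-dimensional manifold with these coordinates.

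The symmetry condition $X^2G=E_{u_x}XG+E_uG$ is a linear ordinary differential equation along the trajectories of this field. Its solution with $G=c_k$ and $XG=0$ on a hypersurface $x=\mathrm{const}$ is a symmetry of order $k+1$.
\end{proof}

\subsection*{Case 2: $\kappa\ne0$}

We first show that a single higher symmetry makes the equation a quotient of a linear one.

\begin{prop}\label{p:cover}
Let $\E$ be dispersive and have a symmetry of weight $N\ge3$. Near a generic point, $\E^\infty=\cL/\g$, where the tower $\cL$ is the prolongation of an equation \eqref{e:L}. The algebra $\g$ consists of point symmetries
\begin{equation}\label{e:P}
P=\tau\pd_t+(\xi_0+\xi_1t)\pd_y+\big(\eta(t,y)\psi+\beta(t,y)\big)\pd_\psi
\end{equation}
with constant $\tau,\xi_0,\xi_1$, and it has the following properties.
\begin{enumerate}
\item[\rm(a)] If $\tau=0$ for all $P\in\g$, then $\xi_1=0$ for all $P\in\g$.
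\item[\rm(b)] $\g$ contains no nonzero field $\beta\pd_\psi$.
\item[\rm(c)] If $N\ge5$, then $\g$ is abelian.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z\theta=R\theta$. Change the sign of $Z$ if necessary, rescale $X$ and $T$, and add a multiple of $X$ to $T$, so that
\[
R=X^N+rX^{N-1}+\cdots,\qquad A=X^2+\tfrac{2r}{N}X+q .
\]
The commutators $[Z,X]$ and $[Z,T]$ are total fields.

\emph{Step 1: the time variable.} By \eqref{e:Tj},
\[
ZT\theta=AR\theta+O(3),\qquad TZ\theta=RA\theta+Nb\,\theta_{N+1}+O(N).
\]
These two forms differ by $[Z,T]\theta=O(2)$, and $[A,R]$ has order at most $N$. Since $N+1>3$, we get $b=0$. So the equations $Xt=0$, $Tt=1$ define a conservation law.

In Steps 2 and 3, potentials are adjoined formally. Given a conservation law $\omega$, we adjoin independent polynomial variables $w,Zw,Z^2w,\dots$, where $Z^jw$ is a potential of the conservation law $Z^j\omega$. The commutation relations among $X,T,Z$ persist in the larger ring. Forms remain combinations of the $\theta_j$, now with coefficients in that ring.

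\emph{Step 2: the space variable.} Adjoin $t$. Let $\epsilon=1$ if $N=3$ and $\epsilon=0$ otherwise, and put
\[
h=Zt,\qquad Z_1=Z-hT,\qquad T_1=T-\tfrac23\epsilon hX,\qquad s=(r-\epsilon h)/N .
\]
Then $Z_1\theta=R_1\theta$ and $T_1\theta=A_1\theta$, where
\[
R_1=R-hA=X^N+NsX^{N-1}+\cdots,\qquad A_1=X^2+2sX+q .
\]
The total fields $[Z_1,X]$, $[Z_1,T_1]$ and $[T_1,X]$ kill $t$, so they are multiples of $X$. Writing $[T_1,X]=a_1X$, we now have
\[
Z_1T_1\theta=A_1R_1\theta+O(2),\qquad T_1Z_1\theta=R_1A_1\theta+Na_1\theta_N+O(N-1).
\]
These forms differ by $O(1)$. The coefficient of $X^N$ in $[A_1,R_1]$ is $2X(Ns)-NX(2s)=0$. Since $N>2$, we get $a_1=0$. We may therefore adjoin $y$ with $Xy=1$ and $T_1y=0$.

\emph{Step 3: the gauge.} The field $Z_2=Z_1-(Z_1y)X$ kills $t$ and $y$, so it commutes with $X$ and $T_1$. Put $\nabla=X+s$ and $R_2=R_1-(Z_1y)X$, and define $U$ and $V$ by
\[
A_1=\nabla^2+U,\qquad R_2=\nabla^N+\tfrac N2V\nabla^{N-2}+\cdots .
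\]
The relation $[Z_2,T_1]\theta=0$ reads $T_1(R_2)-[A_1,R_2]=Z_2(A_1)$, where derivations act on operators coefficientwise. The right side has order at most one, and $N-1\ge2$. So the coefficient of $\nabla^{N-1}$ gives $T_1s=X(V-U)$.

Adjoin $\sigma$ with $X\sigma=s$ and $T_1\sigma=V-U$. The form $\phi=e^\sigma\theta$ then satisfies
\begin{equation}\label{e:gauge}
T_1\phi=(X^2+V)\phi,\qquad Z_2\phi=Q\phi,\qquad Q=X^N+\tfrac N2VX^{N-2}+q_3X^{N-3}+\cdots .
\end{equation}
Consequently $T_1(Q)-[X^2+V,Q]=Z_2V$. Since $N-2\ge1$, the coefficient of $X^{N-2}$ gives
\begin{equation}\label{e:last}
\tfrac N2\,T_1V=X\Big(2q_3+\big(\tfrac N2-\tbinom N2\big)XV\Big).
\end{equation}

\emph{Step 4: the linear equation.} From now on we use only the defining equations of the potentials, the first equation in \eqref{e:gauge}, and \eqref{e:last}. They involve $X$, $T$ and finitely many of the adjoined variables. The $X$- and $T$-derivatives of the $Z^jt$ lie in $\K$. Those of the $Z^jy$ are polynomials over $\K$ in the $Z^it$, and those of the $Z^j\sigma$ are polynomials over $\K$ in the $Z^it$ and $Z^iy$. Lemma~\ref{l:tame} therefore realizes the required variables, one after another, as functions on a tower $\cL$. The identities just listed hold on $\cL$.

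Scale the generator $\hat\phi$ of $\cL$ so that
\[
e^\sigma\theta=M\hat\phi,\qquad M=X^m+m_1X^{m-1}+\cdots .
\]
Write $T_1\hat\phi=\hat A\hat\phi$. Then $T_1(M)+M\hat A=(X^2+V)M$. The leading coefficients give $\hat A=X^2+\hat V$ with $\hat V=V+2Xm_1$. By \eqref{e:last}, $T_1\hat V$ lies in the image of $X$. Lemma~\ref{l:linear} shows that $\cL$ is an equation \eqref{e:L} with $\hat\phi=\dv\psi$. We rename $\hat V$ as $V$.

\emph{Step 5: the algebra.} Let $P\in\g$. The $X$- and $T$-derivatives of $t$ and $h$ lie in $\K$, so $\tau=Pt$ and $Ph$ are constants. From $Xy=1$ and $Ty=\frac23\epsilon h$ we get $Py=\xi_0+\xi_1t$, with $\xi_1=\frac23\epsilon Ph$.

Write $P\hat\phi=S\hat\phi$. Since $P\theta=0$, we have $(P\sigma)M=P(M)+MS$. The operator $P(M)$ has order less than $m$, so $S$ is multiplication by the function $\eta=P\sigma$. Hence $\dv(P\psi)=\eta\,\dv\psi$, and $P$ is a point symmetry of \eqref{e:L}. Its determining equations give the form \eqref{e:P}, where $\beta$ solves \eqref{e:L} and
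\begin{equation}\label{e:det}
\eta_y=-\tfrac12\xi_1,\qquad \eta_t=\tau V_t+(\xi_0+\xi_1t)V_y .
\end{equation}

If every $\tau$ vanishes, then $t\in\K$. In that case $h$ differs by a constant from the function $Zt$ computed in $\K$, so $Ph=0$. This proves (a).

The fields $\beta\pd_\psi$ in $\g$ form an ideal. If it is nonzero, it contains a central element of the nilpotent algebra $\g$. The quotient by this element is again an equation \eqref{e:L}, with unknown $\psi_y-(\beta_y/\beta)\psi$ and with $V$ replaced by $V+2(\log|\beta|)_{yy}$. The functions $t,y,\sigma$ descend to this smaller tower, and $\tau,\xi_0,\xi_1,\eta$ are unchanged. Repeating the reduction gives (b).

If $N\ge5$, then $\epsilon=0$, and the three leading coefficients of $R_2$ are those of $R$. Hence $X\sigma$ and $T\sigma$ lie in $\K$. So $\eta$ is constant and $\xi_1=0$. Every commutator in $\g$ then has the form $\beta\pd_\psi$, and it vanishes by (b). This proves (c).
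\end{proof}

We now normalize the pair $(\cL,\g)$. Let $\bar\g$ be the projection of $\g$ to the $(t,y)$-plane. The transformation
\begin{equation}\label{e:boost}
\tilde y=y-\zeta(t),\qquad \tilde\psi=e^{\zeta'y/2}\psi
\end{equation}
preserves the class \eqref{e:L} and adds $\zeta''$ to the function $f=2V_y$.

If some element of $\bar\g$ has $\tau\ne0$, a quadratic $\zeta$ turns it into a multiple of $\pd_t$. The elements with $\tau=0$ then form a space invariant under $d/dt$. Together with (a), this leaves five possibilities for $\bar\g$:
\[
0,\qquad \langle\pd_y\rangle,\qquad \langle\pd_t\rangle,\qquad \langle\pd_t,\pd_y\rangle,\qquad \langle\pd_t,\pd_y,t\pd_y\rangle .
\]
By (b) and \eqref{e:det}, the kernel of $\g\to\bar\g$ is zero or is spanned by one field $(\psi+\beta)\pd_\psi$.

\subsubsection*{Case 2.1: the kernel is nonzero}

After the shift $\psi\to\psi+\beta$, the kernel is spanned by $I=\psi\pd_\psi$. Commutation with $I$, together with (b), shows that $\beta=0$ for every $P\in\g$. By \eqref{e:det}, $f$ is invariant under $\bar\g$. A summand of $V$ that depends only on $t$ is removed by multiplying $\psi$ by a function of $t$.
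\begin{itemize}
\item If $\bar\g=0$, then $V$ is arbitrary.
\item If $\bar\g=\langle\pd_y\rangle$, then $f=f(t)$, which \eqref{e:boost} removes.
\item If $\bar\g=\langle\pd_t\rangle$, we may take $V=V(y)$.
\item If $\bar\g=\langle\pd_t,\pd_y\rangle$, then $f$ is constant, and a scaling makes it $0$ or $1$.
\item If $\dim\bar\g=3$, then $f$ is constant. A quadratic $\zeta$ removes it and preserves $\bar\g$.
\end{itemize}
These are the classes E2, E4, N2, N4, S1 and S2 of Table~\ref{tab}.

\subsubsection*{Case 2.2: the kernel is zero}

The commutator of elements lying over $\pd_y$ and $t\pd_y$ would lie in the kernel and have $\eta=-\frac12$. So $\dim\bar\g\le2$, and $\g\cong\bar\g$ is abelian. A change $\psi\to c(t,y)\psi+c_0(t,y)$ then makes $\g$ equal to $\bar\g$. The equation becomes
\[
\psi_t=\psi_{yy}+p_1\psi_y+p_0\psi+p_*,
\]
with $\bar\g$-invariant coefficients.
\begin{itemize}
\item If $\g=0$, we keep \eqref{e:L}.
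\item If $\g=\langle\pd_y\rangle$, the changes $y\to y+\zeta(t)$ and $\psi\to c(t)\psi+c_0(t)$ remove all three coefficients.
\item If $\g=\langle\pd_t\rangle$, a change $\psi\to c(y)\psi+c_0(y)$ removes $p_1$ and $p_*$.
\item If $\g=\langle\pd_t,\pd_y\rangle$, the change $y\to y+p_1t$ removes $p_1$. Scalings and a shift of $\psi$ then reduce $(p_0,p_*)$ to $(\lambda,\mu)\in\{(0,0),(0,1),(1,0),(-1,0)\}$.
\end{itemize}
These are the classes E1, E3, N1 and N3.

\begin{table}[h]
\caption{\label{tab}The ten classes. The last column is the quotient by the ideal $\{\tau=0\}$ of $\g$, with $u_j=\pd_x^ju$.}
\begin{ruledtabular}
\begin{tabular}{llll}
Class & $\psi_t-\psi_{yy}$ & Basis of $\g$ & Evolution equation $u_t=F$\\ \hline
E1 & $V(t,y)\psi$ & none & $u_t=u_2+V(t,x)u$\\
E2 & $V(t,y)\psi$ & $I$ & $u_t=u_2+uu_1+2V_x(t,x)$\\
E3 & $0$ & $\pd_y$ & $u_t=u^2u_2$\\
E4 & $0$ & $\pd_y,\ I$ & $u_t=u^2(1+u_2)$\\
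N1 & $V(y)\psi$ & $\pd_t$ & $u_t=u_2+V(x)u$\\
N2 & $V(y)\psi$ & $\pd_t,\ I$ & $u_t=u_2+uu_1+2V'(x)$\\
N3 & $\lambda\psi+\mu$ & $\pd_t,\ \pd_y$ & $u_t=u^2u_2-(\lambda x+\mu)u_1+\lambda u$\\
N4 & $0$ & $\pd_t,\ \pd_y,\ I$ & $u_t=u^2(1+u_2)$\\
S1 & $\frac12y\psi$ & $\pd_t,\ \pd_y+\frac12tI,\ I$ & $u_t=u^2(1+u_2)-u_1$\\
S2 & $0$ & $\pd_t,\ \pd_y,\ t\pd_y-\frac12yI,\ I$ & $u_t=u^2u_2-x^2u_1+3xu$
\end{tabular}
\end{ruledtabular}
\end{table}

The last column of the table comes from three substitutions. In each, the new variables and their derivatives generate all invariants.
\begin{itemize}
\item The quotient by $I$ is $v=2\psi_y/\psi$. It gives $v_t=v_{yy}+vv_y+f$.
\item The quotient of $v_t=v_{yy}+\alpha_1(v)v_y+\alpha_0(v)$ by $\pd_y$ is $x=v$, $u=v_y$. It gives $u_t=u^2u_2+\alpha_1'(x)u^2+\alpha_0'(x)u-\alpha_0(x)u_1$.
\item The quotient of Burgers equation by $\pd_y$ and $t\pd_y-\pd_v$ is $x=v_y$, $u=v_{yy}$. It gives the last row.
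\end{itemize}

In the last six rows we must still divide by $\pd_t$. Where $F\ne0$, regard $w=u_1$ as a function of $x$ and $u$. Then $D_x$ becomes $\D=\pd_x+w\pd_u$, and $D_t$ becomes $F\pd_u$. The identity $D_tu_1=D_xF$ becomes
\begin{equation}\label{e:tq}
\D F=Fw_u,\qquad F=F(x,u,w,\D w).
\end{equation}
The $2k+3$ coordinates of the $k$-jet of a solution of \eqref{e:tq} and the functions $x,u,u_1,\dots,u_{2k+1}$ determine each other. So the prolongation of \eqref{e:tq} is exactly the quotient by $\pd_t$. Put
\[
\Box w=w_{xx}+2ww_{xu}+w^2w_{uu},\qquad \B w=u^2\Box w+2uw(w_x+ww_u).
\]
Using $\D^2w=\Box w+w_u\D w$, we expand \eqref{e:tq} and obtain
\begin{align}
\Box w&=V(x)(uw_u-w)-V'(x)u,\tag{N1}\\
\Box w&=2V'(x)w_u-uw_x-w^2-2V''(x),\tag{N2}\\
\B w&=(\lambda x+\mu)w_x+\lambda uw_u,\tag{N3}\\
\B w&=u^2w_u-2uw,\tag{N4}\\
\B w&=u^2w_u-2uw+w_x,\tag{S1}\\
\B w&=x^2w_x+3xuw_u-xw-3u.\tag{S2}
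\end{align}
Equation \eqref{e:example} is N1 with $V=0$.

\subsection{Integrable equations}

So far the list is only necessary. We now determine which of its members have higher symmetries and which are integrable.

Let $Q$ be an operator in $\pd_y$ of order $N\ge3$ such that $Q\psi$ is a symmetry of $\cL$, with evolutionary field $Z$. Suppose that $[\g,Z]\subset\g$ modulo total fields. Let $\theta$ be the generator of the quotient, pulled back to $\cL$. It is $\g$-invariant, and it annihilates $\g$ and the total fields. Hence $G=\theta(Z)$ is $\g$-invariant. Contracting \eqref{e:lin} with $Z$ shows that $G$ is a symmetry of the quotient.

Its weight is $N$. To see this, write $\theta=M\dv\psi$, with $M$ an operator in $D_y$. Then $Z\theta=(MQ+Z(M))\dv\psi$. On the other hand, Cartan's formula gives $Z\theta=\dv G+O(2)$. Comparing highest indices proves the claim.

The following operators satisfy the hypothesis.
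\begin{itemize}
\item For E3, E4, N3 and N4, all powers $\pd_y^k$.
\item For N1 and N2, all powers $(\pd_y^2+V)^k$.
\item For S1, the operator $H^2$, where $H=\pd_y^2+\frac12y$. The characteristics of $\g$ are given by the operators $H$, $J=\pd_y-\frac12t$ and $1$, and $[J,H^2]=H$.
\item For S2, the operator $\pd_y^3$. The characteristics of $\g$ are given by $\pd_y^2$, $\pd_y$, $t\pd_y+\frac12y$ and $1$, and $[\pd_y^3,t\pd_y+\frac12y]=\frac32\pd_y^2$.
\end{itemize}

For E1 and E2 the answer depends on $V$. Call $V(t,y)$ \emph{admissible} if $\pd_t-\pd_y^2-V$ commutes with an operator $\sum_jq_j(t,y)\pd_y^j$ of positive order. The powers of such an operator give symmetries of unbounded order for both E1 and E2. The converse is known for linear equations \cite{ShSh} and is proved as follows.

Let $G$ be a symmetry of \eqref{e:L}, and put $X=D_y$, $T=D_t$ and $\phi_j=\dv\psi_j$. The Hessian $\sum G_{\psi_i\psi_j}\phi_i\otimes\phi_j$ is killed by $T-X^2-V$, so it vanishes by \eqref{e:top}. Thus $G=Q\psi+\beta(t,y)$, where $Q$ commutes with $\pd_t-\pd_y^2-V$. If $G$ is a higher symmetry, $V$ is admissible.

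Next let $G$ be a symmetry of E2, so that $TG=X(XG+vG)$. Then $G$ is a conserved density of \eqref{e:L}, and $\gamma=\delta G/\delta\psi$ satisfies $(T+X^2+V)\gamma=0$. The highest term of $\dv\gamma$ cannot cancel in this equation, so $\gamma=\gamma(t,y)$. But $\gamma$ is homogeneous of degree $-1$ in $\psi$, so $\gamma=0$.

Hence $G=2Xg$, where $g$ can be chosen to satisfy $Tg=X^2g+vXg$. Then $\psi g$ is a symmetry of \eqref{e:L}, and $\psi g=Q\psi+\beta$. If $G$ is a higher symmetry, $Q$ has order at least three, and again $V$ is admissible.

It remains to separate the classes.

\begin{prop}\label{p:unique}
Let $\E^\infty=\cL_1/\g_1=\cL_2/\g_2$ be two presentations from Table~\ref{tab}. Near a generic point, $\g_1$ is mapped onto $\g_2$ by an isomorphism $\cL_1\to\cL_2$ of the form
\begin{equation}\label{e:iso}
t_2=\chi(t_1),\qquad y_2=a(t_1)y_1+\zeta(t_1),\qquad \psi_2=c(t_1,y_1)\psi_1+c_0(t_1,y_1),\qquad \chi'=a^2 .
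\end{equation}
\end{prop}

\begin{proof}
The map $\cL_2\to\E^\infty$ is a composition of quotients by central elements, and each of these is undone by adjoining a potential. By Lemma~\ref{l:pot}, some dispersive system covering $\cL_1$ therefore also maps to $\cL_2$ over $\E^\infty$. We compute on this system.

Let $T_i,X_i$ be the total fields dual to $dt_i,dy_i$. By (P1) and (P2), $t_2=\chi(t_1)$ and $X_1=aX_2$, where $a=X_1y_2$. Also $T_1=\chi'T_2+(T_1y_2)X_2$.

Define $g_i$ by $g_i\theta=M_i\dv\psi_i$, with $M_i$ monic in $X_i$. As in Step 4, $(T_i-X_i^2)(g_i\theta)$ is a multiple of $\theta$. Put $\rho=\log|g_2/g_1|$. Comparing the coefficients of $X_2^2\theta$ and $X_2\theta$ in these two equations gives
\[
a^2=\chi',\qquad 2\chi'X_2\rho=-T_1y_2 .
\]
By (P1), $y_2$ has the form stated in \eqref{e:iso}, and $\rho$ is a function of $t_1,y_1$. Thus the quadruples $(t_i,y_i,\log|g_i|,X_i\log|g_i|)$, for $i=1,2$, are functions of each other.

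As in Step 5, an element $P\in\g_i$ sends the $i$th quadruple to $(\tau,\xi_0+\xi_1t,\eta,-\frac12\xi_1)$. This vector vanishes at a point only if $P=0$. So the $i$th quadruple and $\K$ generate all functions on $\cL_i$. We obtain a map $\cL_1\to\cL_2$ over $\E^\infty$ that is an immersion on the fibres. Exchanging the indices shows that the fibres have the same dimension, so the map is an isomorphism.

It carries $\g_1$ to $\g_2$, since each algebra consists of all vertical fields commuting with the lifted total fields. Finally, by (P2) the generators $\dv\psi_1$ and $\dv\psi_2$ are proportional. The leading coefficients of $M_1$ and $M_2$ show that the factor is $\pm e^\rho a^m$, where $m$ is the order of $M_1$. This gives the formula for $\psi_2$.
\end{proof}

\begin{thm}\label{t:main}
Consider a second order parabolic equation \eqref{e:main}, near a generic point.
\begin{enumerate}
\item[\rm(a)] If it is of Goursat type, it is symmetry integrable.
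\item[\rm(b)] If it is dispersive, it has a higher symmetry if and only if it is contact equivalent to one of the evolution equations {\rm E1--E4} of Table~\ref{tab}, or to one of the equations {\rm N1--N4, S1, S2}. In {\rm E1} and {\rm E2} the function $V$ must be admissible. In {\rm N1} and {\rm N2} it is arbitrary.
\item[\rm(c)] The equations {\rm E1--E4} and {\rm N1--N4} in {\rm(b)} are symmetry integrable. The equations {\rm S1} and {\rm S2} have symmetries of order two and none of greater order. In particular, one symmetry of order at least three implies symmetry integrability, and three cannot be replaced by two.
\item[\rm(d)] The ten classes are pairwise nonequivalent. No equation in the last six classes is contact equivalent to an evolution equation.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is Proposition~\ref{p:goursat}.

If a dispersive equation has a higher symmetry, Proposition~\ref{p:cover} and Cases 2.1 and 2.2 identify its prolongation with that of a listed equation. By (P2), this identification is a contact transformation. The converse, the condition on $V$, and the integrability of the first eight classes were proved above. This gives (b) and the first claim of (c).

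We constructed a symmetry of weight four for S1 and one of weight three for S2. Both have order two. Suppose that one of these equations had a symmetry of order at least three, that is, of weight $N\ge5$. Proposition~\ref{p:cover}(c) would then give it a presentation from the table with abelian $\g$. The algebras of S1 and S2 are not abelian, so this contradicts Proposition~\ref{p:unique}. This completes (c).

A transformation \eqref{e:iso} preserves the dimension of $\g$, the dimension of its orbits on the $t$-line, and the dimension of its orbits on the $(t,y)$-plane. In the order of the table, these triples are
\[
(0,0,0),\ (1,0,0),\ (1,0,1),\ (2,0,1),\ (1,1,1),\ (2,1,1),\ (2,1,2),\ (3,1,2),\ (3,1,2),\ (4,1,2).
\]
Only N4 and S1 share a triple, and of their algebras only the first is abelian. So the ten classes are distinct.

Finally, an evolution equation has a nonconstant function killed by $X$, namely its time variable. On $\cL$, such a function depends only on $t$, by (P1). If $\pd_t\in\g$, it descends to the quotient only when it is constant. This proves (d).
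\end{proof}

Formula \eqref{e:iso} also settles equivalence inside N1 and N2. Preservation of $\g$ forces $a$ and $\zeta$ to be constant. Two equations N1 are therefore equivalent exactly when $V_1(x)=a^2V_2(ax+\zeta)$. For N2 the same relation must hold up to an additive constant. Each of these two classes thus depends essentially on an arbitrary function.

\begin{cor}
Let $u_t=F(t,x,u,u_1,u_2)$, with $F_{u_2}\ne0$, have one symmetry of order at least three in $x$. Then it is symmetry integrable and contact equivalent to one of {\rm E1--E4}. If $F$ is affine in $u_2$, the equivalence is a point transformation.
\end{cor}

\begin{proof}
The equation is dispersive and has a symmetry of weight at least three, so parts (b)--(d) of Theorem~\ref{t:main} apply. The last claim follows from Proposition~2 of Ref.~\onlinecite{PS}, which states that every contact transformation between quasilinear second order evolution equations is a prolonged point transformation.
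\end{proof}

The corollary covers the family of Ref.~\onlinecite{Ndo}. The equations \eqref{e:four} are E1 and E2 with $V=0$, together with E3 and E4.

\section{Recursion operators}

The hierarchies constructed above are the images of $\pd_y^k\psi$ or $(\pd_y^2+V)^k\psi$ under the linearized substitutions. They are therefore generated by conjugates of $\pd_y$ or $\pd_y^2+V$, with suitable constants of integration.

The Cole--Hopf substitution linearizes to $2D_y\circ\psi^{-1}$, and the substitution $x=v$, $u=v_y$ linearizes to $u^2D_x\circ u^{-1}$. Conjugation gives the following operators $\mathcal R_0$ for the evolution equations in rows N1--N4 of Table~\ref{tab}:
\begin{align*}
\text{N1:}&\quad D_x^2+V, &
\text{N2:}&\quad D_x\big((D_x+\tfrac12u)^2+V\big)D_x^{-1},\\
\text{N3:}&\quad uD_x+u^2u_2D_x^{-1}\circ u^{-2}, &
\text{N4:}&\quad uD_x+\tfrac12x+u^2(1+u_2)D_x^{-1}\circ u^{-2}.
\end{align*}
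The last two are the operators given in Ref.~\onlinecite{Ndo}.

A time-independent symmetry $Q$ of $u_t=F$ induces the symmetry $\D Q-w_uQ$ of \eqref{e:tq}, where $\D$ now acts as a total derivative. By \eqref{e:tq}, this equals $F\D(Q/F)$. The hierarchy of each of the equations N1--N4 is thus generated by
\[
\mathcal R=F\D\circ F^{-1}\circ\mathcal R_0\circ F\D^{-1}\circ F^{-1},
\]
where $D_x,u_1,u_2$ are replaced by $\D,w,\D w$.

For equation \eqref{e:example} we have $F=\D w$, and we may take $\mathcal R_0=D_x$. The equation itself gives $u_3=w_u\D w$. So the first higher symmetry and the recursion operator are
\[
G_3=(w_x+ww_u)(w_{xu}+ww_{uu}),\qquad \mathcal R=\D+G_3\,\D^{-1}\circ\frac1{w_x+ww_u}.
\]
The next symmetry is $\mathcal RG_3=\D G_3+w_uG_3$.

\section{Concluding Remarks}

Although \eqref{e:main} may be fully nonlinear, every dispersive equation with a higher symmetry is contact equivalent to a quasilinear one. When it is integrable, at most three commuting potentials turn it into a linear equation.

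The two exceptional equations show that division by time translation can change the symmetries in either direction. The evolution equation behind S1 is E4 in a moving frame, so it is integrable, but its quotient is not. The evolution equation behind S2 is the one with weakly nonlocal symmetries found in Ref.~\onlinecite{SS90}, and its quotient has a local higher symmetry.

The classification is local and concerns generic points of analytic equations. In the classes E1 and E2 it reduces the question to the admissibility of $V(t,x)$, which is a problem about one linear operator. Every time-independent $V$ is admissible, but we have not listed the time-dependent ones. The other eight classes are completely explicit.

\end{document}
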